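\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Functional Repair of Distributed Storage over Small Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Regenerating codes store a file on $n$ nodes so that any $k$ of them recover it and a failed node can be replaced with little communication. Under functional repair the largest file size is given by a cut-set bound, but the known codes which attain this bound for general parameters and survive an unlimited number of failures need very large fields. We show that over every finite field $\F_q$, including the binary field, and for all parameters, there is a linear code which survives every infinite sequence of failures and whose file size is within $k\log_q(2n)+1$ symbols of the cut-set bound. The whole storage--bandwidth tradeoff is therefore approached over $\F_2$ as soon as a node stores $\omega(\log n)$ bits. In the worst case the additive term is of the right order for $2\le k\le n^{1-\varepsilon}$. The proof maintains a weighted count of the files on which several nodes vanish, charging each file to the youngest such node. We also show that every corner point of the tradeoff is attained exactly over any field with at least $2n\binom{n-1}{k-1}+2n$ elements. This is polynomial in $n$ when $k$ or $n-k$ is fixed, whereas the earlier general bounds can be exponential even with two parity nodes.
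\end{abstract}

\section{Introduction}

A distributed storage system protects a file by placing coded fragments of it on many unreliable nodes. Redundancy has to be restored each time a node fails, and this goes on for as long as the system exists. Dimakis, Godfrey, Wu, Wainwright and Ramchandran \cite{DGWWR} treated this process as a multicast problem on an infinite network and found the optimal tradeoff between storage and repair traffic. Codes for this problem are called \emph{regenerating codes}; see \cite{DRWS} for a survey. We study \emph{functional} repair, in which a replacement node need not store the same symbols as the node that it replaces. We begin with the model and the basic result about it.

Fix integers $1\le k\le d\le n-1$ and $\alpha,\beta\ge1$, and a finite field $\F_q$. The file is a column vector $\mathbf w\in\F_q^M$. Each of the $n$ nodes has an $\alpha\times M$ \emph{encoding matrix} $X_v$ and stores $X_v\mathbf w$. The system evolves by \emph{repairs}. In a repair, an adversary removes a node and names a set $H$ of $d$ \emph{helpers} among the $n-1$ survivors. Each helper $v$ sends $\beta$ linear combinations of its symbols to a new node $u$, and $u$ stores $\alpha$ linear combinations of what it receives. Thus
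\begin{equation}\label{eq:repair}
X_u=\sum_{v\in H}N_vE_vX_v ,
\end{equation}
where $E_v$ is a $\beta\times\alpha$ matrix and $N_v$ is an $\alpha\times\beta$ matrix.

A \emph{linear functional-repair code} consists of initial encoding matrices and a rule for choosing the matrices $E_v$ and $N_v$. The rule may depend on the history of the system but not on the file. We require that after every finite sequence of repairs the contents of any $k$ nodes determine $\mathbf w$. There is no limit on the number of repairs, and the adversary sees all earlier choices. Let $M_q=M_q(n,k,d,\alpha,\beta)$ be the largest $M$ for which such a code exists, and put
\[
\delta_i=\min\{\alpha,(d-i)\beta\}\quad(0\le i\le k-1),\qquad B=\sum_{i=0}^{k-1}\delta_i .
\]
The number $B$ is the \emph{cut-set bound}.

\begin{thm}[\cite{DGWWR,Wu}]\label{thm:known}
For every $q$ we have $M_q\le B$. Equality holds if $q$ exceeds a constant which depends only on $n,k,d,\alpha$ and $\beta$.
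\end{thm}

The tradeoff curve is piecewise linear. After scaling to $\beta=1$, its \emph{corner points} are the integers $\alpha$ with $d-k+1\le\alpha\le d$. The first corner is the minimum-storage point and the last is the minimum-bandwidth point.

It is not obvious that any one finite field can serve for an unbounded number of repairs. Random coefficients will not do, because an unlucky run of repairs destroys information permanently, and sooner or later such a run occurs. Wu \cite{Wu} overcame this by keeping a large family of determinants nonzero. His field size is governed by the number $\binom{n\alpha}{B}$ of ways of choosing $B$ stored symbols. When $\beta=1$ and $k/n$ tends to a limit in $(0,1)$, a single symbol then has $\Theta(n\alpha)$ bits. Gao and Shum \cite{GS2} recently reduced this to $\Theta(n\log(\alpha+1))$ bits, in a model where the code selects the helpers.

Two questions remain. How much of the cut-set bound can be achieved over a fixed small field such as $\F_2$? And how large must the field be in order to achieve all of it? We answer the first question with an additive error whose worst case we determine up to a constant factor for $2\le k\le n^{1-\varepsilon}$, and we improve the known bounds for the second.

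\subsection{Our Results and Techniques}

Our main result holds for all parameters and all fields.

\begin{thm}\label{thm:main}
For every prime power $q$ and all $n,k,d,\alpha,\beta$,
\[
M_q\ \ge\ \bigl\lfloor B-k\log_q(2n)\bigr\rfloor .
\]
\end{thm}

Measured in bits, and apart from rounding, the loss is at most $k\log_2(2n)$. It does not depend on $d$, $\alpha$, $\beta$ or the number of repairs. Since storage beyond $d\beta$ symbols does not increase $B$, the following consequence covers the entire tradeoff.

\begin{cor}\label{cor:fraction}
If $\alpha\le d\beta$, then $M_q\ge\bigl(1-2\log_q(2qn)/\alpha\bigr)B$.
\end{cor}

For example, take $q=2$ and $\beta=1$, so that each helper sends one bit and all operations are exclusive-ors. If $k$ and $\alpha$ are proportional to $n$, then $B=\Theta(n^2)$ and the loss is $O(n\log n)$. More generally, nodes of $O(\varepsilon^{-1}\log n)$ bits suffice to achieve a fraction $1-\varepsilon$ of the cut-set bound.

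To prove Theorem \ref{thm:main} we do not control ranks at all. Recovery fails exactly when some nonzero file is stored as zero on $k$ nodes, so we track the nonzero files which vanish on some of the nodes. A file which vanishes on $i$ nodes receives a weight that grows with $i$ and is at least one when $i=k$. A random repair increases the total weight by a controlled amount in expectation. By itself this would let the total drift upward without bound. We remove the drift by charging each file to the youngest node on which it vanishes. Every node then carries a \emph{load} which can only decrease during its lifetime, and which disappears when the node fails.

\subsubsection*{Repair Scheme:}

List the nodes from oldest to youngest. When a node fails, delete it from the list. Choose the matrices in \eqref{eq:repair} so that the new node, placed at the end of the list, has load less than one. The load, defined in Section 2, depends only on the current list of encoding matrices. The scheme therefore has finitely many states. We show that a valid choice always exists.

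\medskip

The additive term in Theorem \ref{thm:main} cannot be improved much. This follows from Plotkin's counting argument \cite{Plotkin}, which applies to nonlinear codes as well.

\begin{thm}\label{thm:converse}
Suppose that $n\ge2qk$. There are $d$, $\alpha$ and $\beta$ for which
\[
M_q\ \le\ B-(k-1)\Bigl\lfloor\log_q\frac{n}{2k}\Bigr\rfloor+1 .
\]
\end{thm}

Fix $q$, and let $\Gamma_q(n,k)$ be the largest value of $B-M_q$ over all $d,\alpha,\beta$. Theorems \ref{thm:main} and \ref{thm:converse} show that, as $n\to\infty$,
\[
\Gamma_q(n,k)=\Theta(k\log n)\qquad\text{for }2\le k\le n^{1-\varepsilon},
\]
where $\varepsilon>0$ is fixed. They also show that $\Gamma_q(n,k)=(1+o(1))\,k\log_qn$ when $k\to\infty$ and $k=n^{o(1)}$.

In Section 3 we turn to codes with no loss.

\begin{thm}\label{thm:exact}
Let $\beta=1$ and $d-k+1\le\alpha\le d$. If
\[
q\ \ge\ \max\Bigl\{4n,\ 2(d-k+1)\binom{n-1}{k-1}\Bigr\},
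\]
then $M_q=B$.
\end{thm}

The binomial coefficient counts the sets of $k$ nodes which contain the new node. Up to a factor of order $n$, an infinite sequence of repairs thus needs no larger a field than the usual network coding bound \cite{Jaggi} asks for a single repair. The bound does not depend on $\alpha$. It is $O(n^{\min\{k,n-k\}})$ when $k$ or $n-k$ is fixed. By working over an extension of $\F_2$, it also shows that $n+\lceil\log_2n\rceil$ bits per helper always suffice to attain a corner point exactly.

The proof of Theorem \ref{thm:exact} maintains a rank condition for every set of at most $k$ nodes. At high rates there are exponentially many such sets, and a direct union bound is too weak. We show that a \emph{largest} violated condition forces a helper's random symbol to satisfy many independent linear equations. The resulting probabilities decay quickly enough that the sets of exactly $k$ nodes dominate the sum.

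Some growth of the field is necessary for exact optimality, even when $\alpha$ is large.

\begin{thm}\label{thm:necessary}
Let $\beta=1$ and $\max\{2,d-k+1\}\le\alpha\le d-2$. If $M_q=B$, then $q\ge\max\{\alpha+1,\ d-\alpha+1\}$.
\end{thm}

Three matters are left open. We do not know whether fields of polynomial size attain $B$ exactly when $k$ and $n-k$ both grow. Our bounds on $\Gamma_q(n,k)$ do not match when $k=n^{1-o(1)}$. Finally, our proofs show that suitable coefficients exist at every repair and can be found by a finite search, but they do not give a polynomial-time search.

\subsection{Related Work}

The closest earlier results are those of Wu \cite{Wu} and of Gao and Shum \cite{GS1,GS2}. Like them, we find a property of the current encoding matrices which implies recoverability and can be restored after each failure. The codes in \cite{GS2} attain every corner point when
\[
q\ge\max\Bigl\{n\alpha,\ \alpha!\,(\alpha+1)^d\sum_{j=0}^{k-1}\binom{n-d-1}{j}\Bigr\}.
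\]
This is exponential in $n$ whenever $d$ is proportional to $n$. For instance, when $k=n-2$ and $d=n-1$, Theorem \ref{thm:exact} replaces it by $O(n^2)$. The codes of \cite{GS1,GS2} have the additional property that helpers forward stored symbols without computation, which ours do not. On the other hand, in \cite{GS2} the code selects the helpers, while we let the adversary select them.

Small fields were previously known to suffice in special cases. Hollmann \cite{Hollmann} constructed optimal functional-repair codes for $k=d=n-1$. The product-matrix codes of Rashmi, Shah and Kumar \cite{RSK} attain the minimum-bandwidth point, and the minimum-storage point when $d\ge2k-2$. They use \emph{exact} repair, in which the lost symbols are reproduced. Raviv \cite{Raviv} gave asymptotically optimal codes over any field at the minimum-bandwidth point and at the low-rate minimum-storage point. Exact repair cannot replace functional repair in general. It fails to attain essentially all interior points \cite{SRKR}, and at the high-rate minimum-storage point it needs exponentially many symbols per node \cite{AG}. Hou, Shum, Chen and Li \cite{BASIC} approach the whole functional-repair tradeoff using binary additions and cyclic shifts. Their packets must be long, because the packet length takes over the role of the field size.

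Counting the nonzero files which vanish on many nodes is the first-moment argument behind the Gilbert--Varshamov bound. The use of exponential weights against an adversary goes back to Erd\H os and Selfridge \cite{ES}.

\begin{rem*}
Proofs which are not given in Sections 2 and 3 are collected in the appendix.
\end{rem*}

\section{Proof of Theorem \ref{thm:main}}

Let $M=\lfloor B-k\log_q(2n)\rfloor$. There is nothing to prove if $M\le0$, so assume that $M\ge1$. Throughout this section $\mathbf w$ ranges over the \emph{nonzero} vectors of $\F_q^M$.

\subsection{Weights and Loads}

For $0\le i\le k$ define
\[
\theta_i=\frac{q^{\delta_0+\cdots+\delta_{i-1}-M}}{(2n)^i}.
\]
Then $\theta_0=q^{-M}<1$, and $\theta_k\ge1$ by the choice of $M$. For $0\le i\le k-1$,
\begin{equation}\label{eq:ratio}
\theta_{i+1}=\frac{q^{\delta_i}}{2n}\,\theta_i .
\end{equation}
Let $\ell$ be the least index with $\theta_\ell\ge1$, so that $1\le\ell\le k$. The ratio $\theta_\ell/\theta_{\ell-1}$ exceeds one. Since $\delta_0\ge\delta_1\ge\cdots$, equation \eqref{eq:ratio} shows that all earlier ratios exceed one too. Hence the \emph{weight function}
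\[
p(i)=\theta_{\min\{i,\ell\}}\qquad(i\ge0)
\]
is nondecreasing, and $p(i)\ge1$ for $i\ge\ell$.

\begin{defn}\label{def:light}
Let $\mathcal X=(X_1,\dots,X_m)$, with $m\ge0$, be a list of $\alpha\times M$ matrices over $\F_q$. For $0\le j\le m$ let
\[
z_j(\mathbf w)=\bigl|\{\,1\le i\le j: X_i\mathbf w=\mathbf 0\,\}\bigr| .
\]
The \emph{load} of the $j$th entry is
\[
\Psi_j=\sum_{\mathbf w:\,X_j\mathbf w=\mathbf 0}p\bigl(z_j(\mathbf w)\bigr).
\]
The list is \emph{light} if $\Psi_j<1$ for every $j\in\{1,\dots,m\}$.
\end{defn}

The load of an entry depends only on that entry and the ones before it. In particular, appending a matrix does not change the existing loads.

\begin{lem}\label{lem:light}
Let $\mathcal X=(X_1,\dots,X_m)$ be a light list.
\begin{enumerate}
\item[(a)] The list obtained by deleting any one entry is light.
\item[(b)] For every $\mathbf w$ we have $z_m(\mathbf w)\le\ell-1$.
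\item[(c)] $\sum_{\mathbf w}p\bigl(z_m(\mathbf w)\bigr)<m+1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) After the deletion, the load of a remaining entry is a sum over the same files as before. For each of them the number of vanishing entries up to that point is unchanged or smaller by one. Since $p$ is nondecreasing, no load increases.

(b) Suppose that $z_m(\mathbf w)\ge\ell$, and let $j$ be the last index with $X_j\mathbf w=\mathbf 0$. Then $z_j(\mathbf w)=z_m(\mathbf w)$, so $\Psi_j\ge p(\ell)\ge1$. This is a contradiction.

(c) The files with $z_m(\mathbf w)=0$ contribute at most $(q^M-1)\theta_0<1$. For any other file let $j$ be the last index with $X_j\mathbf w=\mathbf 0$. Its contribution $p(z_m(\mathbf w))=p(z_j(\mathbf w))$ is one of the terms of $\Psi_j$. These files therefore contribute at most $\Psi_1+\cdots+\Psi_m\le m$.
\end{proof}

\subsection{Extending a Light List}

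By Lemma \ref{lem:light}(b) we have $z_m(\mathbf w)\le k-1$ in a light list, so $\delta_{z_m(\mathbf w)}$ is defined.

\begin{lem}\label{lem:extend}
Let $(X_1,\dots,X_m)$ be a light list with $m\le n-1$. Let $X$ be a random $\alpha\times M$ matrix such that, for every $\mathbf w$,
\begin{equation}\label{eq:hash}
\Pr[X\mathbf w=\mathbf 0]\le2q^{-\delta_{z_m(\mathbf w)}} .
\end{equation}
Then $(X_1,\dots,X_m,X)$ is light with positive probability.
\end{lem}

\begin{proof}
Only the new load $\Psi_{m+1}$ has to be checked. Write $z=z_m(\mathbf w)$. Since $z\le\ell-1$, we have $p(z)=\theta_z$ and $p(z+1)=\theta_{z+1}$. By \eqref{eq:hash}, \eqref{eq:ratio} and Lemma \ref{lem:light}(c),
\[
\mathbb E\,\Psi_{m+1}
=\sum_{\mathbf w}\Pr[X\mathbf w=\mathbf 0]\,\theta_{z+1}
\le\sum_{\mathbf w}2q^{-\delta_z}\,\frac{q^{\delta_z}}{2n}\,\theta_z
=\frac1n\sum_{\mathbf w}p(z)
<\frac{m+1}{n}\le1 .
\]
Hence $\Psi_{m+1}<1$ with positive probability.
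\end{proof}

\begin{lem}\label{lem:random}
Let $(X_1,\dots,X_{n-1})$ be a light list and let $H$ be any set of $d$ of its indices. Choose the matrices $E_v$ and $N_v$, for $v\in H$, independently and uniformly at random. Then $X=\sum_{v\in H}N_vE_vX_v$ satisfies \eqref{eq:hash} with $m=n-1$.
\end{lem}

\begin{proof}
Fix $\mathbf w$ and write $z=z_{n-1}(\mathbf w)$. At least $d-z$ helpers $v$ have $X_v\mathbf w\ne\mathbf 0$. For these helpers the vectors $E_vX_v\mathbf w$ are independent and uniform on $\F_q^\beta$. So the probability that every helper sends zero is at most $q^{-(d-z)\beta}$.

Now condition on any choice of the matrices $E_v$ for which some helper $v_0$ sends a nonzero vector. Then $N_{v_0}E_{v_0}X_{v_0}\mathbf w$ is uniform on $\F_q^\alpha$ and independent of the other summands of $X\mathbf w$. Hence $X\mathbf w=\mathbf 0$ with conditional probability $q^{-\alpha}$. Altogether,
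\[
\Pr[X\mathbf w=\mathbf 0]\le q^{-(d-z)\beta}+q^{-\alpha}\le2q^{-\delta_z}.\qedhere
\]
\end{proof}

We can now construct the code. The empty list is light. A uniformly random $\alpha\times M$ matrix $X$ has $\Pr[X\mathbf w=\mathbf 0]=q^{-\alpha}$, and so satisfies \eqref{eq:hash}. Applying Lemma \ref{lem:extend} $n$ times gives a light list of length $n$, which we take as the initial encoding matrices.

Suppose that the current matrices form a light list and that the adversary names a failed node and a helper set. By Lemma \ref{lem:light}(a), the survivors form a light list of length $n-1$. By Lemmas \ref{lem:extend} and \ref{lem:random}, some choice of the matrices in \eqref{eq:repair} extends it to a light list of length $n$. The code makes the first such choice in a fixed order. By induction, the list is light after every finite sequence of repairs.

By Lemma \ref{lem:light}(b), no nonzero file then vanishes on $k$ nodes. By linearity, the contents of any $k$ nodes determine the file. This proves Theorem \ref{thm:main}.

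\section{Proof of Theorem \ref{thm:exact}}

In this section $\beta=1$, $M=B$ and $r=d-k+1$. Thus $\delta_i=\min\{\alpha,d-i\}$ and $\delta_{k-1}=r$. For $0\le t\le k$ put
\[
b_t=\sum_{i=t}^{k-1}\delta_i ,
\]
so that $b_0=B$ and $b_k=0$. For a set $S$ of nodes let
\[
V(S)=\{\mathbf w\in\F_q^B: X_v\mathbf w=\mathbf 0\text{ for all }v\in S\}.
\]
We write $S+v$ for $S\cup\{v\}$.

\begin{defn}
A system of encoding matrices is \emph{full} if $\dim V(S)\le b_{|S|}$ for every set $S$ of at most $k$ nodes.
\end{defn}

In a full system any $k$ nodes determine the file, because $b_k=0$.

\begin{lem}\label{lem:initial}
If $q\ge n$, there is a full system with $n$ nodes.
\end{lem}

By Lemma \ref{lem:initial} and the upper bound in Theorem \ref{thm:known}, it suffices to show that fullness can be restored after any failure and with any helper set.

\subsection{A Largest Violated Condition}

Consider a full system. Let $T$ be the set of $n-1$ survivors, let $H\subseteq T$ be the helper set, and let $u$ be the new node. Since $q\ge d\ge\alpha$, we can fix Vandermonde columns $N_v\in\F_q^\alpha$, for $v\in H$, any $\alpha$ of which are linearly independent. Choose row vectors $E_v\in\F_q^{1\times\alpha}$ independently and uniformly at random, and define $X_u$ by \eqref{eq:repair}.

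The conditions for sets which do not contain $u$ continue to hold. Call a set $S\subseteq T$ with $|S|\le k-1$ \emph{bad} if
\[
\dim V(S+u)>b_{|S|+1}.
\]
The new system is full exactly when there is no bad set. For $0\le t\le k-1$ define
\[
h_t=\begin{cases}1,&t=k-1,\\ d-t,&t\le k-2.\end{cases}
\]

\begin{lem}\label{lem:largest}
Let $S$ be a bad set of the largest possible size, and let $t=|S|$. For every $v\in T\setminus S$, the restriction of $X_v$ to $V(S+u)$ has rank at least $h_t$.
\end{lem}

\begin{proof}
The kernel of this restriction is $V(S+v+u)$. If $t=k-1$, the kernel is contained in $V(S+v)=\{\mathbf 0\}$, while $\dim V(S+u)\ge1$. So the rank is at least one.

Suppose that $t\le k-2$. The set $S+v$ is larger than $S$ and so is not bad. Hence the kernel has dimension at most $b_{t+2}$, and the rank is at least
\[
(b_{t+1}+1)-b_{t+2}=\delta_{t+1}+1 .
\]
The matrix $X_v$ has only $\alpha$ rows, so $\delta_{t+1}<\alpha$. Therefore $\delta_{t+1}=d-t-1$, and the rank is at least $d-t$.
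\end{proof}

\subsection{The Probability of a Violation}

\begin{lem}\label{lem:prob}
Fix $S\subseteq T$ with $|S|=t\le k-1$. The probability that $S$ is a bad set of the largest possible size is at most $(d-t)\,q^{-h_t}$.
\end{lem}

\begin{proof}
We have $|H\setminus S|\ge d-t\ge\delta_t$. Fix a set $A\subseteq H\setminus S$ with $|A|=\delta_t$. The columns $N_v$ with $v\in A$ are independent, because $\delta_t\le\alpha$. So there is a fixed invertible matrix $P$ which sends them to distinct unit vectors. For each $v\in A$, the corresponding row of $PX_u$ has the form
\[
g_v=E_vX_v+f_v .
\]
Let $G$ be the matrix formed by the other $\alpha-\delta_t$ rows of $PX_u$. The row vectors $f_v$ and the matrix $G$ depend only on the $E_i$ with $i\in H\setminus A$. Define
\[
K=V(S)\cap\ker G,\qquad K_v=K\cap\bigcap_{v'\in A\setminus\{v\}}\ker g_{v'}\quad(v\in A).
\]
Then $\dim K\le b_t$ and
\[
V(S+u)=K\cap\bigcap_{v\in A}\ker g_v .
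\]

For $v\in A$ let $\mathcal E_v$ be the event that $X_v$ has rank at least $h_t$ on $K_v$ and that $g_v$ vanishes on $K_v$. Neither $K_v$ nor $f_v$ depends on $E_v$. Condition on all $E_i$ with $i\ne v$, and let $\rho$ be the rank of $X_v$ on $K_v$. The restriction of $E_vX_v$ to $K_v$ is then uniformly distributed on a space of linear functionals of dimension $\rho$. It equals the restriction of $-f_v$ with probability at most $q^{-\rho}$. Hence $\Pr[\mathcal E_v]\le q^{-h_t}$.

Suppose now that $S$ is a bad set of the largest possible size. Then
\[
\dim V(S+u)>b_{t+1}=b_t-\delta_t\ge\dim K-|A| ,
\]
so the functionals $g_v$, for $v\in A$, are linearly dependent on $K$. Choose $v\in A$ such that $g_v$ is, on $K$, a linear combination of the others. Then $g_v$ vanishes on $K_v$, and $K_v=V(S+u)$. By Lemma \ref{lem:largest}, the event $\mathcal E_v$ occurs. A union bound over the $\delta_t\le d-t$ elements of $A$ completes the proof.
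\end{proof}

If there is a bad set, then there is one of the largest possible size. Write $t=k-1-i$, so that $d-t=r+i$, and put $C=\binom{n-1}{k-1}$. By Lemma \ref{lem:prob}, the probability that the new system is not full is at most
\begin{equation}\label{eq:union}
\frac{rC}{q}+\sum_{i=1}^{k-1}\binom{n-1}{k-1-i}\,\frac{r+i}{q^{\,r+i}} .
\end{equation}
For $1\le t\le k-1$ we have $\binom{n-1}{t-1}\big/\binom{n-1}{t}=t/(n-t)\le k$. Hence $\binom{n-1}{k-1-i}\le Ck^i$. Also $r+i\le r(i+1)$ and $q^{r+i}\ge q^{i+1}$. Since $q\ge4n\ge4k$ and $q\ge2rC$, the quantity \eqref{eq:union} is at most
\[
\frac{rC}{q}\sum_{i\ge0}(i+1)\Bigl(\frac kq\Bigr)^{i}
\ \le\ \frac12\sum_{i\ge0}\frac{i+1}{4^i}\ =\ \frac12\cdot\frac{16}{9}\ <\ 1 .
\]
Some choice of the vectors $E_v$ therefore restores fullness. This proves Theorem \ref{thm:exact}.

\section*{Appendix}

\subsection*{Proof of Corollary \ref{cor:fraction}:}

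If $\alpha\le d\beta$, then $\delta_i\ge\alpha(d-i)/d$ for every $i$. Since $k\le d$,
\[
B\ge k\alpha\Bigl(1-\frac{k-1}{2d}\Bigr)\ge\frac{k\alpha}{2}.
\]
By Theorem \ref{thm:main}, $B-M_q\le k\log_q(2n)+1\le k\log_q(2qn)$. Dividing by $B$ gives the result.

\subsection*{Proof of Theorem \ref{thm:converse}:}

Take
\[
\alpha=\Bigl\lfloor\log_q\frac n{2k}\Bigr\rfloor,\qquad d=k+\alpha-1,\qquad\beta=1 .
\]
The hypothesis gives $\alpha\ge1$. Both $k$ and $\alpha$ are at most $n/2$, so $k\le d\le n-1$. Every $\delta_i$ equals $\alpha$, and thus $B=k\alpha$.

Let $Q=q^\alpha$, so that $k\le n/(2Q)$. Consider any code, linear or not, with $L$ possible files. Its initial contents form $L$ words of length $n$ over an alphabet of size $Q$, and two distinct words agree in at most $k-1$ positions. We count the triples consisting of an ordered pair of distinct words and a position in which they agree. By the Cauchy--Schwarz inequality each position occurs in at least $L^2/Q-L$ triples. Hence
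\[
n\Bigl(\frac{L^2}{Q}-L\Bigr)\le L(L-1)(k-1)\le L^2\,\frac{n}{2Q},
\]
which gives $L\le2Q\le q^{\alpha+1}$. Therefore $M_q\le\alpha+1=B-(k-1)\alpha+1$.

\subsection*{Proof of Theorem \ref{thm:necessary}:}

Consider a linear code with $M=B$. Perform one repair, with helper set $H$ and new node $u$, and let $N$ be the $\alpha\times d$ matrix with columns $N_v$. Let $A\subseteq H$ be any set of $\alpha$ helpers, and let $N_A$ be the corresponding square submatrix of $N$. Put $S=H\setminus A$ and $t=|S|=d-\alpha$. Then $t\le k-1$ and $\delta_0=\cdots=\delta_t=\alpha$.

The \emph{rank} of a set of nodes is the dimension of the space spanned by the rows of their encoding matrices. Modulo the rows belonging to $S$, the matrix $X_u$ equals $\sum_{v\in A}N_vE_vX_v$. So $S+u$ has rank at most $t\alpha+\rank N_A$.

We enlarge $S+u$ one node at a time. If the current set has $i\le k-1$ nodes, the adversary fails a node outside it and names a helper set containing it. We add the new node to the set. Only $d-i$ of its helpers lie outside the set, so the rank increases by at most $\min\{\alpha,d-i\}=\delta_i$. In the end we have $k$ nodes, which must have rank $B$. Thus
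\[
B\le t\alpha+\rank N_A+\sum_{i=t+1}^{k-1}\delta_i=B-\alpha+\rank N_A ,
\]
and $N_A$ is invertible.

Since $A$ was arbitrary, $N$ generates a linear maximum distance separable code of length $d$ and dimension $\alpha$. Such a code over $\F_q$ satisfies $q\ge d-\alpha+1$ if $\alpha\ge2$, and $q\ge\alpha+1$ if $\alpha\le d-2$ \cite[Ch.~11]{MS}.

\subsection*{Proof of Lemma \ref{lem:initial}:}

For $1\le s\le\alpha$ let $k_s$ be the number of indices $i\in\{0,\dots,k-1\}$ with $\delta_i\ge s$. Then $\sum_sk_s=B$. Identify the file with a tuple $(F_1,\dots,F_\alpha)$ of polynomials over $\F_q$ with $\deg F_s<k_s$. Assign distinct elements $x_v\in\F_q$ to the $n$ nodes, and let node $v$ store $F_1(x_v),\dots,F_\alpha(x_v)$.

If $|S|=t\le k$, then $\dim V(S)=\sum_s\max\{k_s-t,0\}$. The sequence $\delta_i$ is nonincreasing, so $\max\{k_s-t,0\}$ is the number of indices $i\ge t$ with $\delta_i\ge s$. Summing over $s$ gives $\dim V(S)=b_t$.

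\end{document}
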